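\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CS}{\mathcal{S}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Weakly bounded height in $Y(1)^2$: Beyond asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Habegger conjectured that the points where a non-special curve in $Y(1)^2$ meets the modular curve $Y_0(N)$ have height $O(\log N)$, and proved this when the two coordinates have different degrees. We obtain this bound for large classes of curves whose coordinates have the same degree, by showing that the Galois orbits have the largest possible order of magnitude. At prime levels we treat every curve that has no integral point over the algebraic closure of some non-archimedean completion. For almost all equations with rational coefficients, ordered by the heights of the individual coefficients, the intersection is a single Galois orbit at every prime level $\ell\geq5$. For a family of lines we also treat squarefree levels with any number of prime factors, subject to a congruence condition.
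\end{abstract}

\section{Introduction}

This paper is about the Galois orbits and the heights of the points of a curve $C\subset Y(1)^2$ whose two coordinates are isogenous. These are the points of the sets $C\cap Y_0(N)$, where $Y_0(N)$ is the plane curve cut out by the modular polynomial $\Phi_N$. Bounds for them were the original arithmetic input to the Zilber--Pink conjecture for curves in $Y(1)^n$, and the expected height bound was formulated by Habegger.

\begin{conj}[Weakly bounded height, \cite{hab}]\label{conjhab}
Let $C\subset Y(1)^2$ be an irreducible curve over $\bar\Q$ that is not special. There is $c>0$ such that $h(s)\leq c\log(1+N)$ for all $N\geq1$ and all $s\in C\cap Y_0(N)$.
\end{conj}

Call $C$ \emph{asymmetric} if the two coordinate functions have different degrees on it. For such a curve the heights of the coordinates grow at different rates, while an isogeny of degree $N$ changes the Faltings height by at most $\frac12\log N$. This leads to the following result.

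\begin{theorem}[Habegger, \cite{hab}]\label{thmhab}
Conjecture \ref{conjhab} holds for asymmetric curves.
\end{theorem}

Habegger also showed that the heights in question are unbounded. His comparison of heights underlies the theorem of Habegger and Pila \cite{hp} on Zilber--Pink for asymmetric curves; see \cite{fowler} for a recent application.

When the degrees agree this comparison gives nothing. Later work therefore turned to Andr\'e's G-functions method, and to points that carry \emph{two} isogenies. Daw and Orr \cite{do} bounded the height of such points by a power of their degree, for curves passing through $(\infty,\ldots,\infty)$. Papas \cite{papas} allowed CM coordinates at the boundary point. After further work with Daw and Orr \cite{dop}, he settled Zilber--Pink for all curves in $Y(1)^3$ in \cite{papas3}. A proof for general mixed Shimura varieties has since been announced \cite{oai}; we know that preprint only through its citation in \cite{adef}, and we make no use of it.

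The Zilber--Pink conjecture asserts that a curve has finitely many points with two isogenies. Points with one isogeny are infinite in number, and it makes no assertion about their heights or degrees. Here we return to these points. Put $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$. By B\'ezout's theorem $C\cap Y_0(N)$ has $O(\psi(N))$ elements, so the best lower bound one can hope for on a Galois orbit is a constant times $\psi(N)$. Even granting Conjecture \ref{conjhab}, the isogeny estimates of \cite{mw,gr} give only $N^{1/2-\varepsilon}$ for non-CM points. We prove bounds of the optimal order directly and deduce the height bounds from them.

\begin{definition}\label{defdeg}
Let $C\subset Y(1)^2$ be a curve over a number field $K$ and let $v$ be a finite place of $K$. We call $C$ \textbf{degenerate at} $v$ if no point of $C(\bar K_v)$ has both coordinates integral.
\end{definition}

This holds as soon as the constant term of an equation of $C$ is $v$-adically larger than all the other coefficients. For instance, for every non-constant $G\in\Z[X,Y]$ and every $\gamma\in\Q\setminus\Z$, the curve $G(X,Y)=\gamma$ is degenerate at some prime. The curve may well be invariant under exchange of the coordinates.

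\begin{theorem}\label{thmA}
Let $C\subset Y(1)^2$ be a geometrically irreducible curve over a number field $K$ on which neither coordinate is constant. Assume that $C$ is degenerate at some place. Then there is $c>0$ such that for every prime $\ell$ and every $s\in C\cap Y_0(\ell)$
\[
[K(s):K]\geq \ell/c\qquad\text{and}\qquad h(s)\leq c\log\ell .
\]
In particular, the number of Galois orbits in $C\cap Y_0(\ell)$ is bounded independently of $\ell$.
\end{theorem}

For most equations there is just one orbit. Let $\mathcal P_m$ be the set of polynomials $\sum_{0\leq i,j\leq m}a_{ij}X^iY^j$ with $a_{ij}\in\Q$. We order it by $\max_{i,j}h(a_{ij})$, and densities refer to this ordering.

\begin{theorem}\label{thmB}
Let $m\geq2$. For all $F$ in a subset of $\mathcal P_m$ of density one, the curve $C$ defined by $F=0$ is geometrically irreducible, both coordinates have degree $m$ on it, and the following holds. For every prime $\ell\geq5$, the set $C\cap Y_0(\ell)$ is a single Galois orbit over $\Q$, consisting of $2m(\ell+1)$ points of height $O_F(\log\ell)$.
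\end{theorem}

The subset is given by explicit local conditions, see Proposition \ref{propirr}. The closures of these curves meet the boundary only at points $(\infty,a)$ and $(a,\infty)$ with $a$ finite, and no CM hypothesis on $a$ is needed. Theorem \ref{thmB} may be compared with Schinzel's irreducibility theorems for lacunary polynomials $F(t,t^n)$ \cite{schinzel}.

Composite levels are harder, because the local arguments behind the previous two theorems leave room for orbits of size about $\sqrt N$. For lines we exclude these by a global argument.

\begin{theorem}\label{thmC}
There are absolute constants $M_0$ and $c_0>0$ with the following property. Let $p\geq5$ be a prime and let $\alpha,\gamma\in\Q$ satisfy
\[
v_p(\alpha)=0,\qquad \alpha^2\not\equiv1\pmod p,\qquad v_p(\gamma)=-1 .
\]
Let $L$ be the line $X+\alpha Y=\gamma$, and let $N>1$ be a squarefree integer with no prime factor congruent to $0$ or $-1$ modulo $p$. Then every $s\in L\cap Y_0(N)$ satisfies
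\[
[\Q(s):\Q]\geq c_0\,\psi(N)\qquad\text{and}\qquad h(s)\leq c(L)\log N .
\]
If moreover every prime factor of $N$ is at least $M_0$, then $L\cap Y_0(N)$ is a single Galois orbit.
\end{theorem}

For example, this applies to $X+2Y=1/5$ and to all squarefree $N$ whose prime factors are $1$, $2$ or $3$ modulo $5$.

To our knowledge these are the first results that give the bound of Conjecture \ref{conjhab}, for infinitely many levels, on curves that are not asymmetric. They fall short of the conjecture itself: both the curves and the levels are restricted. Remark \ref{limits} explains where the restrictions come from.

\subsection{Summary}

Section \ref{secrec} collects facts on heights, on the cusps of $X_0(N)$ and on quotients of $J_0(M)$ of rank zero.

In Section \ref{secram} we show that at a degenerate place an isogeny of prime degree $\ell$ forces ramification of order $\ell$, with boundedly many exceptions. The use of the Tate curve to produce ramification is classical and goes back to Serre's treatment of non-integral $j$-invariants \cite{serre}. A comparison of two primes then gives irreducibility.

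In Section \ref{secrel} we attach to a Galois orbit in $L\cap Y_0(N)$ a set of cusps of $X_0(N)$, and we obtain congruences for this set from newforms of rank zero. The idea of combining a rank zero quotient with expansions at the cusps is Mazur's \cite{mazur}, and it was extended to points of higher degree by Kamienny \cite{kam} and Merel \cite{merel}. The new point is that, although our divisors have degree comparable to a power of $N$, their first order contribution can be computed in closed form. It is an iterated finite difference on the set of divisors of $N$.

The theorems are deduced in Section \ref{secmain}.

\subsection{Notation}

We write $h$ for the absolute logarithmic Weil height, and $h(s)=h(x)+h(y)$ for $s=(x,y)$. For a finite place $v$ of $K$, the letter $v$ also denotes the valuation on $\bar K_v$ with $v(K_v^\times)=\Z$. The letters $\ell$ and $p$ denote primes and $\mu$ is the M\"obius function. For squarefree $a$ and $d$ we put $a*d=ad/\gcd(a,d)^2$. Finally $j(t)=t^{-1}+744+\cdots\in\Z((t))$ is the expansion of the $j$-function.

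\section{Recollections on modular curves}\label{secrec}

\subsection{From Galois orbits to heights}

\begin{lemma}\label{total}
Let $C\subset Y(1)^2$ be a geometrically irreducible curve over $K$ on which neither coordinate is constant, and which is not one of the curves $Y_0(N)$. There is $c>0$ such that
\[
[K(s):K]\,h(s)\leq c\,\psi(N)\log 2N\qquad\text{for all } N\geq1 \text{ and } s\in C\cap Y_0(N).
\]
\end{lemma}

\begin{proof}
Let $F\in\mathcal O_K[X,Y]$ be an irreducible equation of $C$, of degree at most $m$ in each variable. The resultant $R(X)$ of $F$ and $\Phi_N$ with respect to $Y$ is non-zero. It is a determinant with $\psi(N)$ rows formed from the coefficients of $F$ and at most $m$ rows formed from those of $\Phi_N$. By Cohen \cite{cohen}, the coefficients of $\Phi_N$ are at most $\exp(O(\psi(N)\log2N))$ in absolute value. Hence the norm of $R$ to $\Z[X]$ has logarithmic Mahler measure $O(\psi(N)\log 2N)$.

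If $s=(x,y)\in C\cap Y_0(N)$, then $x$ is a root of this norm, so $[\Q(x):\Q]h(x)=O(\psi(N)\log2N)$. Also $[K(s):K]\leq m[\Q(x):\Q]$. The same argument applies to $y$.
\end{proof}

\subsection{Cusps and Tate parameters}\label{seccusps}

Let $k$ be a finite extension of $\Q_p$. The map $t\mapsto j(t)$ is a Galois equivariant bijection from $\{t\in\bar k^\times: v(t)>0\}$ onto $\{x\in\bar k: v(x)<0\}$, and $v(j(t))=-v(t)$; see \cite[Chapter V]{sil}. The classical factorization
\[
\Phi_\ell(X,j(q))=\bigl(X-j(q^\ell)\bigr)\prod_{t^\ell=q}\bigl(X-j(t)\bigr)
\]
and the symmetry of $\Phi_\ell$ give the following.

\begin{lemma}\label{branches}
Let $s\in Y_0(\ell)(\bar k)$ have a non-integral coordinate. Then $s$ has exactly one of the forms $(j(t),j(t^\ell))$ and $(j(t^\ell),j(t))$, for a unique $t\neq0$ with $v(t)>0$, and $k(s)=k(t)$. Conversely all points of these forms lie on $Y_0(\ell)$.
\end{lemma}

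We refer to these as the first and the second \emph{branch}.

Now let $N$ be squarefree and let $X_0(N)$ be the smooth projective modular curve over $\Q$. The facts that follow are standard; see \cite{al}. For $d\mid N$ let $j_d$ be the function $\tau\mapsto j(d\tau)$. The Atkin--Lehner involutions $w_a$, for $a\mid N$, are defined over $\Q$ and satisfy $j_d\circ w_a=j_{d*a}$. The cusps are the rational points $c_a=w_a(\infty)$. Transporting the parameter $q$ at $\infty$ by $w_a$ gives a parameter $t$ at $c_a$, in which
\begin{equation}\label{jcusp}
j_1=j(t^a),\qquad j_N=j(t^{N/a}).
\end{equation}
If $p\nmid N$, then $X_0(N)$ has good reduction at $p$, the cusps lie in distinct residue discs, and $t$ identifies the residue disc of $c_a$ with $\{v(t)>0\}$.

The map $(j_1,j_N)$ from the complement of the cusps onto $Y_0(N)$ is injective above non-CM points. Indeed, two distinct cyclic subgroups of order $N$ with isomorphic quotients give rise to a non-scalar endomorphism. Singular moduli are algebraic integers, so a curve that is degenerate at some place contains no CM point of any $Y_0(N)$.

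Write $N=MN'$. For $d\mid N'$ let $\pi_d:X_0(N)\to X_0(M)$ be induced by $\tau\mapsto d\tau$. For $m\mid M$ and $e\mid N'$ we have $\pi_d\circ w_{me}=w_m\circ\pi_{d*e}$. Let $g=\sum_{n\geq1} b_nq^n$ be a normalized newform of weight $2$ for $\Gamma_0(M)$, and let $\omega_g=g\,dq/q$. The $b_n$ are algebraic integers, multiplicative in $n$. For $m\mid M$ there are signs $\epsilon_m$, multiplicative in $m$, with
\begin{equation}\label{signs}
w_m^*\omega_g=\epsilon_m\omega_g,\qquad b_m=\mu(m)\epsilon_m .
\end{equation}
It follows that at the cusp $c_{me}$
\begin{equation}\label{formcusp}
\pi_d^*\omega_g=\epsilon_m\,D\sum_{n\geq1}b_n\,t^{Dn}\,\frac{dt}{t},\qquad\text{where } D=d*e .
\end{equation}

\subsection{Quotients of rank zero}

Let $A_g$ be the quotient of $J_0(M)$ attached to a newform $g$. By the theorem of Kolyvagin and Logachev \cite{kl}, see also \cite[Corollary 14.3]{kato}, the group $A_g(\Q)$ is finite if $L(g,1)\neq0$. We need such a form at every large squarefree level. This is a standard first moment computation, which we include for completeness.

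\begin{lemma}\label{nonvanishing}
There is an absolute constant $M_0$ such that for every squarefree $M\geq M_0$ some newform $g$ of weight $2$ and level $M$ has $L(g,1)\neq0$.
\end{lemma}

\begin{proof}
Put $\lambda_g(n)=b_n/\sqrt n$. By \cite[Corollary 2.10]{ils} there are weights $W_g>0$ on the newforms of level $M$ such that
\[
\sum_gW_g\lambda_g(n)=\frac{\varphi(M)}{12}\,\delta_{n,1}+O_\varepsilon\bigl(n^{1/4}(nM)^\varepsilon\bigr)
\qquad\text{if }\gcd(n,M^2)\mid M ,
\]
where $\varphi$ is Euler's function. Any $n$ can be written as $n_0r^2$, where $\gcd(n_0,M^2)\mid M$ and all prime factors of $r$ divide $M$. Then $\lambda_g(n)=\lambda_g(n_0)/r$. So for every $n$ the sum above is a non-negative main term plus an error of the same shape.

For every $T>0$ the functional equation gives
\[
L(g,1)=\sum_{n\geq1}\frac{\lambda_g(n)}{\sqrt n}\Bigl(e^{-2\pi n/T}-\epsilon_M\,e^{-2\pi nT/M}\Bigr).
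\]
Take $T=M^{7/6}$. The second exponential then contributes $O(1)$ to the weighted sum over $g$, and we obtain
\[
\sum_gW_gL(g,1)\geq\frac{\varphi(M)}{12}e^{-2\pi/T}-O_\varepsilon\bigl(M^{7/8+\varepsilon}\bigr).
\]
This is positive for large $M$.
\end{proof}

\section{Isogenies and ramification}\label{secram}

\subsection{The toy case: a simple pole in the constant term}

\begin{lemma}\label{eis}
Let $A\in\Z_p[[t]]$ satisfy $v_p(A(0))=1$, and suppose that $A$ modulo $p$ vanishes to finite order $n$ at $t=0$. Then $A$ has exactly $n$ zeros with $v_p(t)>0$. They are simple, non-zero, and conjugate over $\Q_p$.
\end{lemma}

\begin{proof}
By Weierstrass preparation, $A$ is a unit times a distinguished polynomial of degree $n$. The condition on $A(0)$ makes this an Eisenstein polynomial.
\end{proof}

Let $F=\sum a_{ij}X^iY^j\in\mathcal P_m$ and let $C$ be its zero set. Call a prime $p$ of \emph{type I} for $F$ if $v_p(a_{00})=-1$ and all the other $a_{ij}$ are $p$-adic units.

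\begin{lemma}\label{typeI}
Let $p$ be of type I and let $\ell$ be any prime. Then $C\cap Y_0(\ell)$ consists of two Galois orbits over $\Q_p$, each of size $m(\ell+1)$.
\end{lemma}

\begin{proof}
The curve is degenerate at $p$, so every point lies on one of the two branches. Put $n=m(\ell+1)$. The series $p\,t^nF(j(t),j(t^\ell))$ lies in $\Z_p[[t]]$, has constant term $pa_{mm}$, and is congruent to $pa_{00}t^n$ modulo $p$. By Lemma \ref{eis} the first branch contributes one orbit of size $n$. The second branch is treated in the same way.
\end{proof}

\subsection{Arbitrary degenerate places}

\begin{prop}\label{propram}
Let $F=\sum a_{ij}X^iY^j\in K[X,Y]$ be non-zero, of degree at most $m$ in each variable. Let $v$ be a finite place, and let $V\geq1$ bound the differences between the valuations of the non-zero $a_{ij}$. Let $\ell>m$ be a prime. Then all but at most $2m$ of the zeros $s\in Y_0(\ell)(\bar K_v)$ of $F$ having a non-integral coordinate satisfy
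\[
[K_v(s):K_v]\geq(\ell-m)/V .
\]
\end{prop}

\begin{proof}
By symmetry it suffices to show that there are at most $m$ exceptions on the first branch. Put $r_0=V/(\ell-m)$. If $0<v(t)\leq r_0$, then the ramification index of $K_v(s)=K_v(t)$ over $K_v$ is at least $1/r_0$, as required. It remains to count the zeros with $v(t)>r_0$.

Since $\ell>m$, the exponents $i+\ell j$ are pairwise distinct. Let $n=i_0+\ell j_0$ be the largest one with $a_{i_0j_0}\neq0$. Then
\[
A(t):=t^nF(j(t),j(t^\ell))=\sum_{i,j}a_{ij}\,t^{\,n-i-\ell j}\,u_{ij}(t),\qquad u_{ij}\in1+t\Z[[t]].
\]
Let $r>r_0$ be such that the minimum of $v(a_{ij})+(n-i-\ell j)r$ is attained at a single pair $(i,j)$. This excludes only finitely many $r$. As $u_{ij}\in 1+t\Z[[t]]$, the monomial of degree $n-i-\ell j$ is then the unique dominant term of $A$ on the circle $v(t)=r$. Hence $A$ has exactly $n-i-\ell j$ zeros with $v(t)\geq r$, counted with multiplicity.

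If we had $j<j_0$, then
\[
v(a_{ij})+(n-i-\ell j)r\geq v(a_{i_0j_0})-V+(\ell-m)r>v(a_{i_0j_0}),
\]
against minimality. So $j=j_0$, and the number of zeros is $i_0-i\leq m$. Now let $r$ decrease to $r_0$.
\end{proof}

Galois orbits that consist of exceptional points only will be handled by the next lemma.

\begin{lemma}\label{boundeddegree}
Let $C$ be as in Lemma \ref{total} and let $B\geq1$. Only finitely many points $s\in\bigcup_N C\cap Y_0(N)$ satisfy $[K(s):K]\leq B$.
\end{lemma}

\begin{proof}
We use the following theorem of Cadoret and Tamagawa \cite[Theorem 1.1]{ct}. Let $U$ be a smooth geometrically connected curve over $K$. Let $\rho:\pi_1(U)\to\GL_r(\Z_2)$ be a continuous representation such that $\rho(\pi_1(U_{\bar K}))$ has perfect Lie algebra. Then for all but finitely many closed points $s$ of degree at most $B$, the image of the absolute Galois group of $K(s)$ is open in $\rho(\pi_1(U))$.

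Choose a smooth dense open $U\subset C$ carrying elliptic schemes $\mathcal E_1$, $\mathcal E_2$ whose $j$-invariants are the two coordinates, and let $\rho$ be the sum of their $2$-adic Tate modules. By our hypotheses on $C$, the two families are non-isotrivial and their geometric generic fibers are not isogenous. As is well known, the geometric monodromy group is then open in $\SL_2(\Z_2)^2$, so the theorem applies. At a point $s$ with isogenous fibers, the two traces agree on an open subgroup of the Galois group of $K(s)$. The image of that group is therefore not open in $\rho(\pi_1(U))$.
\end{proof}

\subsection{Comparing two primes}

Let again $F\in\mathcal P_m$, with $m\geq2$. Call a prime $p\geq5$ of \emph{type II} for $F$ if
\begin{enumerate}
\item $p\equiv2\pmod 3$,
\item $v_p(a_{10})=-1$ and all the other $a_{ij}$ are $p$-adic units, and
\item $F(0,Y)$ has no root in $\F_p$.
\end{enumerate}

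\begin{lemma}\label{noisogeny}
Let $p\geq5$ with $p\equiv2\pmod3$, and let $E/\Q_p$ be an elliptic curve with $v_p(j(E))=1$. Let $\ell\geq5$ be a prime different from $p$. Then $E$ has no Galois stable subgroup of order $\ell$.
\end{lemma}

\begin{proof}
The curve has potentially good reduction, and $v_p(\Delta)=3v_p(c_4)-1$ is prime to $3$. Inertia acts on $E[\ell]$ with determinant one, and its image is cyclic of order $12/\gcd(12,v_p(\Delta))$; see \cite[\S5.6]{serre72}. This order is divisible by $3$ and prime to $\ell$.

Suppose there is a stable line, with character $\chi$. Then inertia acts by $\chi\oplus\chi^{-1}$, so the restriction of $\chi$ to inertia has order divisible by $3$. By local class field theory it factors through $\Z_p^\times$, which has no quotient of order $3$. This is a contradiction.
\end{proof}

\begin{prop}\label{propirr}
Let $m\geq2$, and suppose that $F\in\mathcal P_m$ has a prime of type I and two primes of type II. Then for every prime $\ell\geq5$ the set $C\cap Y_0(\ell)$ is a single Galois orbit over $\Q$, of size $2m(\ell+1)$.
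\end{prop}

\begin{proof}
Put $n=m(\ell+1)$. By Lemma \ref{typeI} there are $2n$ points, none of them CM, and if they are not all conjugate over $\Q$ then they form two orbits of size $n$. Suppose that this is the case, and choose a prime $p\neq\ell$ of type II.

The series $p\,t^nF(j(t),j(t^\ell))$ and $p\,t^nF(j(t^\ell),j(t))$ lie in $\Z_p[[t]]$ and have constant term $pa_{mm}$. Modulo $p$ only the monomial $a_{10}X$ contributes to them, so their reductions vanish to order $n-1$ and $n-\ell$ respectively. By Lemma \ref{eis}, the points that are not $p$-adically integral form two orbits over $\Q_p$, of sizes $n-1$ and $n-\ell$.

The orbit over $\Q$ that contains the local orbit of size $n-1$ has exactly one more point $(x,y)$, which must be $\Q_p$-rational. Since $n-\ell>1$, this point lies in $\Z_p^2$. The equation $F(x,y)=0$ shows that $a_{10}x\in\Z_p$, so $x\in p\Z_p$. It then gives $-a_{10}x\equiv F(0,y)\not\equiv0\pmod p$. Hence $v_p(x)=1$.

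Let $E/\Q_p$ have $j$-invariant $x$. As $E$ is not CM, it has a unique subgroup of order $\ell$ whose quotient has $j$-invariant $y$. This subgroup is Galois stable, which contradicts Lemma \ref{noisogeny}.
\end{proof}

\section{Composite levels and relations at the cusps}\label{secrel}

Throughout this section $p$, $\alpha$, $\gamma$, $L$ and $N$ are as in Theorem \ref{thmC}. In particular $p\nmid N\psi(N)$. We fix an embedding $\bar\Q\subset\bar\Q_p$, and congruences are taken in the valuation ring $\bar\Z_p$.

\subsection{Galois orbits as sets of cusps}

Consider the function $\phi=j_1+\alpha j_N$ on $X_0(N)$. The line $L$ is degenerate at $p$, so by Section \ref{seccusps} we may identify $L\cap Y_0(N)$, as a Galois set, with the fiber $\phi^{-1}(\gamma)$. By \eqref{jcusp}, at the cusp $c_a$ we have
\begin{equation}\label{principal}
\phi\in t^{-a}+\alpha\,t^{-N/a}+\Z_p[[t]].
\end{equation}
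Since $a\neq N/a$, the function $\phi$ has a pole of order $n_a=\max(a,N/a)$ at $c_a$. It has no poles outside the cusps.

Lemma \ref{eis} applies to $t^{n_a}(1-\phi/\gamma)$. It shows that the points of the fiber in the residue disc of $c_a$ form a single orbit $Z_a$ over $\Q_p$, of size $n_a$. As $\deg\phi=\sum_an_a$, these orbits exhaust the fiber. Hence every Galois orbit over $\Q$ has the form
\[
Z_{\CS}=\bigcup_{a\in\CS}Z_a
\]
for a non-empty set $\CS$ of divisors of $N$. Our aim is to show that $\CS$ is large.

\subsection{The first order relation}

\begin{lemma}\label{firstorder}
Let $\omega=\sum_{r\geq1}\beta_rt^r\,dt/t$, with $\beta_r\in\bar\Z_p$ lying in a finite extension of $\Q_p$, be a differential on the residue disc of $c_a$. Then
\[
\sum_{z\in Z_a}\ \sum_{r\geq1}\frac{\beta_r}{r}\,t(z)^r\ \equiv\ \gamma^{-1}\Res_{c_a}(\phi\,\omega)\pmod{p^2}.
\]
\end{lemma}

\begin{proof}
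Weierstrass preparation gives
\[
1-\phi/\gamma=u(t)\prod_{z\in Z_a}\bigl(1-t(z)/t\bigr),
\]
where $u\in1+p\Z_p[[t]]$ and the product lies in $1+p\Z_p[t^{-1}]$. Take logarithms in the $p$-adic completion of $\Z_p((t))$ and compare the coefficients of $t^{-r}$, for $r\geq1$. Writing $[t^{-r}]$ for this coefficient, we find
\[
\frac1r\sum_{z\in Z_a}t(z)^r=\sum_{k\geq1}\frac{[t^{-r}]\phi^k}{k\gamma^k}\equiv\gamma^{-1}[t^{-r}]\phi\pmod{p^2}.
\]
Here we used that $k-v_p(k)\geq2$ for $k\geq2$, as $p$ is odd. Multiply by $\beta_r$ and sum over $r$.
\end{proof}

\begin{prop}\label{relation}
Let $Z_\CS$ be a Galois orbit over $\Q$. Let $N=MN'$, and let $g$ be a newform of level $M$ with $L(g,1)\neq0$. Then for every $d\mid N'$
\[
\sum_{a\in\CS}\Res_{c_a}\bigl(\phi\,\pi_d^*\omega_g\bigr)\equiv0\pmod p .
\]
\end{prop}

\begin{proof}
Let $f:X_0(N)\to A_g$ be the composite of $\pi_d$, the Abel--Jacobi map based at $\infty$, and the quotient map. The divisor $\sum_{a\in\CS}(Z_a-n_ac_a)$ is defined over $\Q$. Therefore
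\[
P=\sum_{a\in\CS}\sum_{z\in Z_a}\bigl(f(z)-f(c_a)\bigr)
\]
lies in the finite group $A_g(\Q)$.

Choose an invariant differential $\eta$ on $A_g$ over $\bar\Q_p$ with $f^*\eta=\pi_d^*\omega_g$. Let $\log_\eta:A_g(\bar\Q_p)\to\bar\Q_p$ be the corresponding component of the $p$-adic logarithm. It is a homomorphism, so $\log_\eta P=0$.

Since $p\nmid N$, the map $z\mapsto f(z)-f(c_a)$ sends the residue disc of $c_a$ into the formal group of $A_g$. On this disc $\log_\eta(f(z)-f(c_a))$ is therefore the termwise primitive of $\pi_d^*\omega_g$. The expansion \eqref{formcusp} has integral coefficients, so Lemma \ref{firstorder} gives
\[
0=\log_\eta P\equiv\gamma^{-1}\sum_{a\in\CS}\Res_{c_a}\bigl(\phi\,\pi_d^*\omega_g\bigr)\pmod{p^2}.
\]
As $v_p(\gamma^{-1})=1$, the result follows.
\end{proof}

We only need the two extreme values of $d$. In the next lemma $\delta$ is the Kronecker symbol.

\begin{lemma}\label{residues}
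Let $N=MN'$ and let $g=\sum b_nq^n$ be a newform of level $M$. For $m\mid M$ and $e\mid N'$ we have
\begin{align*}
\Res_{c_{me}}(\phi\,\pi_1^*\omega_g)&=\mu(m)\bigl(e+\alpha\,b_M\,b_{N'}\,\delta_{e,1}\bigr),\\
\Res_{c_{me}}(\phi\,\pi_{N'}^*\omega_g)&=\mu(m)\bigl(b_{N'}\,\delta_{e,N'}+\alpha\,b_M\,N'/e\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Put $b_x=0$ when $x$ is not an integer. By \eqref{formcusp} and \eqref{principal},
\[
\Res_{c_{me}}(\phi\,\pi_d^*\omega_g)=\epsilon_mD\bigl(b_{me/D}+\alpha\,b_{N/(meD)}\bigr),\qquad D=d*e .
\]
By \eqref{signs} we have $\epsilon_mb_m=\mu(m)$ and $\epsilon_mb_{M/m}=\mu(m)b_M$.

If $d=1$ then $D=e$, and the two indices are $m$ and $(M/m)N'/e^2$. The second is an integer only for $e=1$. If $d=N'$ then $D=N'/e$, and the two indices are $me^2/N'$ and $M/m$. The first is an integer only for $e=N'$. The formulas now follow from the multiplicativity of the $b_n$.
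\end{proof}

\subsection{Solving the relations}

Let $M_0$ be the constant of Lemma \ref{nonvanishing}.

\begin{prop}\label{stable}
Let $Z_\CS$ be a Galois orbit over $\Q$, and let $\ell_0\geq M_0$ be a prime factor of $N$. Then $\CS$ is stable under $a\mapsto a*\ell_0$.
\end{prop}

\begin{proof}
For $M\mid N$ define a function on the divisors $e$ of $N/M$ by
\[
\partial_M(e)=\sum_{m\mid M,\ me\in\CS}\mu(m).
\]
These are the iterated differences of the indicator function of $\CS$. Indeed, for a prime $\ell\mid N/M$ and for $e\mid N/(M\ell)$,
\begin{equation}\label{diff}
\partial_{M\ell}(e)=\partial_M(e)-\partial_M(\ell e).
\end{equation}

Suppose that $\CS$ is not stable. Then $\partial_{\ell_0}$ takes one of the values $\pm1$. So we may choose $M$ with $\ell_0\mid M\mid N$, maximal for divisibility, such that $\partial_M$ is not identically zero modulo $p$. Put $N'=N/M$. By maximality and \eqref{diff}, the function $\partial_M$ is constant modulo $p$. Let $\kappa\not\equiv0$ be its value.

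Since $M\geq M_0$, there is a newform $g=\sum b_nq^n$ of level $M$ with $L(g,1)\neq0$. Sum the formulas of Lemma \ref{residues} over $me\in\CS$, and use that $\sum_{e\mid N'}e=\psi(N')$. Proposition \ref{relation} gives
\[
\kappa\bigl(\psi(N')+\alpha b_Mb_{N'}\bigr)\equiv0,\qquad
\kappa\bigl(b_{N'}+\alpha b_M\psi(N')\bigr)\equiv0\pmod p .
\]
We have $b_M=\pm1$. Eliminating $b_{N'}$, we obtain
\[
(1-\alpha^2)\,\psi(N')\equiv0\pmod p .
\]
This contradicts the hypotheses on $\alpha$ and $N$.
\end{proof}

\section{Height bounds and Galois orbits}\label{secmain}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmA}]
Each $Y_0(N)$ has integral points at every finite place, because $\Phi_N$ is monic in $X$. So $C$ is not one of these curves, and Lemmas \ref{total} and \ref{boundeddegree} apply.

Let $m$ and $V$ be attached, as in Proposition \ref{propram}, to an equation of $C$ and a place $v$ at which $C$ is degenerate. The points of $C\cap Y_0(\ell)$ are not CM, so each of them determines $\ell$. By Lemma \ref{boundeddegree}, for $\ell$ large every $s\in C\cap Y_0(\ell)$ has more than $2m$ conjugates over $K$. View these in $C(\bar K_v)$. All of them have a non-integral coordinate, so at least one satisfies the inequality of Proposition \ref{propram}. Thus $[K(s):K]\geq(\ell-m)/V$.

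The finitely many remaining primes are absorbed by enlarging $c$. The height bound follows from Lemma \ref{total}, and the bound on the number of orbits from B\'ezout's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The polynomials that are geometrically reducible, or have $a_{mm}=0$, lie in a proper Zariski closed subset of $\mathcal P_m$, and such a subset has density zero. By Proposition \ref{propirr} and Lemma \ref{total}, it remains to show that the $F$ with a prime of type I and two primes of type II have density one.

For any finite set of primes, the rational numbers ordered by height are equidistributed in $\prod_p\mathbb P^1(\Z/p^2\Z)$. Our conditions at distinct primes, and on distinct coefficients, are therefore independent. A rational number has $v_p=-1$ with probability $(p-1)/(p(p+1))$. It is a $p$-adic unit with probability $(p-1)/(p+1)$, and its residue is then uniformly distributed in $\F_p^\times$. Moreover, as $p\to\infty$, a proportion $1/m+o(1)$ of the polynomials of degree $m$ with coefficients in $\F_p^\times$ are irreducible, and these have no root since $m\geq2$.

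Hence a large prime $p$ is of type I with probability $\gg_m1/p$, and a large prime $p\equiv2\pmod3$ is of type II with probability $\gg_m1/p$. Both sums over $p$ diverge. So the density of those $F$ that have no prime of type I below $T$, or fewer than two primes of type II below $T$, tends to $0$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $Z_\CS$ be the Galois orbit of $s$. Write $N=N_0N_1$, where $N_1$ is the product of the prime factors of $N$ that are at least $M_0$. By Proposition \ref{stable} there is $a_0\mid N_0$ such that $a_0a\in\CS$ for all $a\mid N_1$. Therefore
\[
[\Q(s):\Q]=\sum_{a\in\CS}n_a\geq\sum_{a\mid N_1}a=\psi(N_1)\geq\psi(N)\prod_{\ell<M_0}(\ell+1)^{-1}.
\]
Lemma \ref{total} gives the height bound. If $N_0=1$, then $\CS$ contains all divisors of $N$, so there is only one orbit.
\end{proof}

\subsection{Some further cases}

The height bounds of \cite{do,papas,papas3} are polynomial in the degree of the point and require two isogenies. In the setting of Theorem \ref{thmA}, one isogeny of prime degree already gives a logarithmic bound.

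\begin{cor}
Let $C\subset Y(1)^n$ be a geometrically irreducible curve over $K$, with a Weil height $h$. Suppose that the closure of its projection to the coordinates $i_1,i_2$ satisfies the hypotheses of Theorem \ref{thmA}. There is $c>0$ such that
\[
h(s)\leq c\log\bigl(2[K(s):K]\bigr)
\]
for all $s\in C(\bar\Q)$ with $\Phi_\ell(s_{i_1},s_{i_2})=0$ for some prime $\ell$.
\end{cor}

\begin{proof}
The coordinate $i_1$ is not constant on $C$, so $h(s)\ll1+h(s_{i_1})$. By Theorem \ref{thmA} we have $h(s_{i_1})\ll\log\ell$ and $\ell\ll[K(s):K]$.
\end{proof}

Some curves that are nowhere degenerate, such as $Y=X+1$, can be treated at the prime $\ell$ itself.

\begin{prop}
Let $f\in\Q[X]$ be non-constant and let $\gamma\in\Q^\times$. For all large primes $\ell$, every $s=(x,y)\in Y_0(\ell)$ with $f(y)-f(x)=\gamma$ has degree divisible by $\ell$ and height $O(\log\ell)$.
\end{prop}

\begin{proof}
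Take $\ell$ so large that $f\in\Z_\ell[X]$, and that $\gamma$ and the leading coefficient of $f$ are $\ell$-adic units. Consider any place of $\Q(s)$ above $\ell$. If $s$ were not integral there, the equation would give $v(x)=v(y)<0$, which is impossible by Lemma \ref{branches}.

So $s$ is integral, and Kronecker's congruence gives $\bar y=\bar x^\ell$ or $\bar x=\bar y^\ell$ in the residue field. Then $f(\bar x)$ or $f(\bar y)$ is a root of one of the polynomials $Z^\ell-Z\mp\bar\gamma$, which are irreducible over $\F_\ell$. Every residue degree above $\ell$ is thus divisible by $\ell$, and so is $[\Q(s):\Q]$.

No component of the curve $f(Y)-f(X)=\gamma$ is a $Y_0(N)$. For $N=1$ this is because $\gamma\neq0$, and for $N>1$ because $f(j(t^N))-f(j(t))$ has a pole. Apply Lemma \ref{total} to each component.
\end{proof}

\begin{remark}\label{limits}
We close with the limits of these arguments.
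\begin{enumerate}
\item The constant in Theorem \ref{thmA} depends on Lemma \ref{boundeddegree}, whose proof is not effective. Theorems \ref{thmB} and \ref{thmC} do not use that lemma.
\item The density statement in Theorem \ref{thmB} depends on the ordering. If equations are ordered by projective height, the conditions of Proposition \ref{propirr} hold for a positive proportion of them, but not for almost all.
\item If $N$ has a prime factor $\ell\equiv-1\pmod p$, then $\psi(N')$ and $b_{N'}$ may both vanish modulo $p$, and the relations used in Proposition \ref{stable} become empty. For equations with mixed terms $X^iY^j$, the principal parts \eqref{principal} have an unbounded number of terms, and we have no analogue of Lemma \ref{residues}.
\end{enumerate}
In particular, we do not prove Conjecture \ref{conjhab} at all levels for any curve outside Theorem \ref{thmhab}.
\end{remark}

\end{document}
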